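# Partial wave CP asymmetries with optimal sensitivity from event spacings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partial wave CP asymmetries (PWCPAs) of a multi-body decay weight each event by a Legendre polynomial. We replace this weight by the integral of the polynomial between the event's $k$-th neighbours. The resulting observables need no fit, amplitude model or background model, and they tolerate an unknown efficiency. For every amplitude and sample size, we prove an explicit lower bound on their sensitivity relative to an ideal analysis that knows the amplitudes. If $\Delta$ is the mean square local CP asymmetry, they detect CP violation with $O(1/\Delta)$ events, and no test improves this order. In the worst case the PWCPAs need of order $\Delta^{-4J/(2J+1)}$ events for resonances of spin up to $J\ge1$, and the best weights or bins chosen in advance need of order $\Delta^{-7/6}$. The new observables are exactly normalized and have equal statistical errors.

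## 1 Introduction

CP violation (CPV) in baryon decays has now been observed in $\Lambda_b^0\to pK^-\pi^+\pi^-$ [1]. Tracing it to particular resonances is harder. Baryon samples are small, and an asymmetry produced by interference changes sign across the phase space. The choice of observable therefore decides how much of the information in a sample is used.

Zhang and Guo [2] proposed comparing the Legendre moments of a helicity angle in a decay and its conjugate. They derived selection rules for these PWCPAs and showed a gain over regional asymmetries in a simulated example. Later work introduced sign weights in the angle [3] and in the invariant mass [4], extended the method to all angles of a four-body decay [5], and gave an approximate normalization [6]. All these observables use weights fixed in advance.

The theory of optimal observables [7, 8] says that the weights should instead be divided by the CP-averaged distribution, which is usually unknown. The closest recent work is Ref. [9]. It builds quadratic tests with exact permutation calibration, on bases that are either learnt from the pooled sample or taken from an amplitude model. Their power is assessed in simulations without background or efficiency effects. We know of no model-independent CPV observable with a guarantee of near-ideal sensitivity at finite statistics.

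This paper gives such a guarantee. The division by the unknown distribution is carried out by the spacings between ordered events. This device comes from nonparametric statistics, where its asymptotic behaviour is known [10, 11]. Our contributions are its use for partial waves, a finite-sample bound that remains valid when the distribution has zeros and the efficiency is unknown, and sharp limits on all weights fixed in advance.

Sec. 2 defines the observables. Sec. 3 bounds their sensitivity, and Sec. 4 bounds that of fixed weights. Sec. 5 treats $\Lambda_b^0\to p\pi^-\pi^+\pi^-$, and Sec. 6 concludes.

## 2 Spacing-weighted Partial Wave CP Asymmetries

Consider $H\to h_1h_2X$ in a window of the $h_1h_2$ mass, where $X$ is any set of spectators. Let $x=\cos\theta$ be the helicity variable of Ref. [2], and let $d\mu=dx/2$. Write the observed distributions of $H$ and $\bar H$ as

$$\tfrac12\,\eta(x)\,[f(x)\pm d(x)],\qquad \int\eta f\,d\mu=1,\qquad |d|\le f. \tag{2.1}$$

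We make the following assumptions.

- The CP-odd part $d=\sum_jd_j\phi_j$ lies in a known space $V$ of dimension $r$. For resonances of spin at most $J$, the $\phi_j$ are the Legendre polynomials of degree at most $n=2J$ allowed by the selection rules [2].
- The CP-even part $f$ is arbitrary and unknown. It may include any CP-symmetric background.
- The efficiency $\eta$ is unknown and is the same for $H$ and $\bar H$, with $\sup\eta/\inf\eta\le b$. Any known efficiency factor is absorbed into $f$ and the $\phi_j$, so $b=1$ means that the efficiency is known.

Put $\beta=(b-1)/(b+1)$. We fix the arbitrary scale of $\eta$ so that $g=1/\eta$ lies in $[1-\beta,1+\beta]$.

The local CP asymmetry is $a=d/f$, set to zero where $f=0$ and outside $[-1,1]$. The data are $N$ independent events. Each has a position $x_i$ with density $\eta f$, and a tag $q_i=+1$ for $H$ or $-1$ for $\bar H$. Given the position, the tag has mean $a_i=a(x_i)$.

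Pool the two samples and order them, $x_1<\dots<x_N$. Set $x_i=-1$ for $i<1$ and $x_i=1$ for $i>N$. For an integer $1\le k<N/2$, chosen without using the tags, define

$$\omega_i(v)=\frac{N}{2k}\int_{x_{i-k}}^{x_{i+k}}v\,d\mu,\qquad T_j=\sum_iq_i\,\omega_i(\phi_j),\qquad C_{jl}=\sum_i\omega_i(\phi_j)\,\omega_i(\phi_l). \tag{2.2}$$

Each window holds a probability of about $2k/N$, so $\omega_i(v)\approx v/(\eta f)$ at $x_i$. Thus $T_j/N$ estimates $\int\phi_j\,a\,d\mu$, a moment of the local asymmetry. The PWCPAs measure moments of the rate difference instead.

The spacing-weighted PWCPAs and their combined statistic are

$$\mathcal A_j=\frac{(C^{-1}T)_j}{\sqrt{N\,(C^{-1})_{jj}}},\qquad Q=T^{\mathsf T}C^{-1}T=\|\Pi q\|^2. \tag{2.3}$$

Here $\Pi$ is the orthogonal projector of $\mathbb R^N$ onto $\{\omega(v):v\in V\}$. If $C$ is singular, $Q$ is defined by the last expression.

**Proposition 1.** Every sample with invertible $C$ has $|\mathcal A_j|\le1$. If CP is conserved, then for all $f$, $\eta$ and $N$ each $\mathcal A_j$ has mean $0$ and variance $1/N$, and

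$$P(Q\ge t)\le\frac{2e^3}{9}\,P(\chi^2_r\ge t). \tag{2.4}$$

*Proof.* We can write $\mathcal A_j=N^{-1}\langle q,W\rangle$, where

$$W=\sqrt{N/(C^{-1})_{jj}}\;\sum_l(C^{-1})_{jl}\,\omega(\phi_l)$$

has $\|W\|^2=N$. The Cauchy–Schwarz inequality gives $|\mathcal A_j|\le1$.

If $d=0$, the tags are independent symmetric signs, and they are independent of $W$ and $\Pi$. This gives the mean and variance. Pinelis [12] proved (2.4) for the squared norm of any fixed projection, of rank at most $r$, of a vector of such signs. ∎

The normalization and equal errors sought in Ref. [6] therefore hold exactly. The bound (2.4) remains valid if the assumed spin content is wrong. A constant production asymmetry can be removed by centring the weights and calibrating with permutations of the tags, as in Ref. [9].

## 3 Sensitivity for arbitrary amplitudes

Fix the positions and regard $a=(a_i)$ as a vector. Then

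$$E[Q\mid x]=\lambda+\sum_i\Pi_{ii}(1-a_i^2),\qquad \lambda=\|\Pi a\|^2 .$$

Thus $\lambda$ is the noncentrality of $Q$, that is, the squared significance carried by the signal.

For any weights $\psi_i$ that do not use the tags, $\sum_iq_i\psi_i$ has mean $\langle a,\psi\rangle$ and null variance $\|\psi\|^2$. Its squared significance is at most $\|a\|^2$, with equality for the ideal weights $\psi=a$. The expectation of this ceiling is $N\Delta$, where

$$\Delta=\int a^2\,\eta f\,d\mu. \tag{3.1}$$

We also need a measure of the roughness of the asymmetry,

$$\Omega=\operatorname{osc}(a)\,\operatorname{TV}(a). \tag{3.2}$$

Here $\operatorname{osc}(a)=\sup a-\inf a$ and $\operatorname{TV}$ is the total variation. Both are taken over the whole real line, so $|a|\le\operatorname{osc}(a)$.

If $f$ and $d$ are polynomials of degree at most $n$, then

$$\Omega\le(n+2)\operatorname{osc}(a)^2\le4(n+2)\max a^2. \tag{3.3}$$

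Indeed, for $t>0$ the set $\{a>t\}=\{x\in[-1,1]:d-tf>0\}$ consists of at most $\lfloor n/2\rfloor+1$ intervals. The same holds for $\{a<t\}$ with $t<0$. Integrating the number of endpoints over $t$ gives $\operatorname{TV}(a)\le(n+2)\operatorname{osc}(a)$. The bound (3.3) does not depend on how close $f$ comes to zero.

**Theorem 2.** For all $f$, $d$ and $\eta$ as in Sec. 2 and all $N>2k$,

$$\boxed{\;N\Delta\;\ge\;E\lambda\;\ge\;\frac{2k}{2k+1}\Big[(1-\beta^2)\,N\Delta-\big(\tfrac12+\beta\big)(k+1)\,\Omega\Big].\;} \tag{3.4}$$

*Proof.* The upper bound follows from $\lambda\le\|a\|^2$.

For the lower bound, write $\omega=\omega(d)$ and $c=2k/(2k+1)$. Since $c\omega$ lies in the range of $\Pi$,

$$\lambda\ge\|a\|^2-\|a-c\omega\|^2=2c\langle a,\omega\rangle-c^2\|\omega\|^2. \tag{3.5}$$

Pass to the variable $u=\int_{-1}^x\eta f\,d\mu$, in which the events are uniform on $[0,1]$. Regard $a$ and $g$ as functions of $u$, with $a=0$ and $g=1$ outside $[0,1]$. This monotone change does not increase $\Omega$. It gives

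$$\Delta=\int a^2du,\qquad d(x)\,d\mu=g\,a\,du .$$

The second identity removes $f$ from the problem.

Select one event at random, at position $u$, and join the ends of $[0,1]$ into a circle. Let $L$ and $R$ be the distances along the circle to its $k$-th neighbours on the left and right. By rotation invariance, $(L,R)$ is independent of $u$.

The event's window in (2.2) is $[u-L,u+R]\cap[0,1]$. Since $a$ vanishes outside $[0,1]$, its weight is

$$\frac N{2k}\int_{-L}^{R}(ga)(u+t)\,dt. \tag{3.6}$$

The $N$ gaps on the circle are uniformly distributed on the simplex. Hence $L$ and $R$ each have the law $\mathrm{Beta}(k,N-k)$, and $L+R$ has the law $\mathrm{Beta}(2k,N-2k)$. In particular,

$$E(L+R)=\frac{2k}N,\qquad EL^2=ER^2=\frac{k(k+1)}{N(N+1)},\qquad E(L+R)^2=\frac{2k(2k+1)}{N(N+1)}. \tag{3.7}$$

Apply the Cauchy–Schwarz inequality to (3.6) and integrate over $u$. This gives

$$E\|\omega\|^2\le N\Big(\frac N{2k}\Big)^2E(L+R)^2\int g^2a^2du\le\frac Nc\int g^2a^2du. \tag{3.8}$$

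For the cross term, put $a_t(u)=a(u-t)$. We have $\int|a-a_t|\,du\le\operatorname{TV}(a)\,|t|$, and therefore

$$\int ga\,(a-a_t)\,du=\frac12\int(a-a_t)^2du+\int(g-1)\,a\,(a-a_t)\,du\le\big(\tfrac12+\beta\big)\Omega\,|t| .$$

Also $\int a(u)\,(ga)(u+t)\,du=\int g\,a\,a_t\,du$. Using (3.7),

$$
\begin{aligned}
E\langle a,\omega\rangle&\ge\frac{N^2}{2k}\,E\Big[(L+R)\int ga^2du-\big(\tfrac12+\beta\big)\Omega\,\frac{L^2+R^2}{2}\Big]\\
&\ge N\int ga^2du-\big(\tfrac12+\beta\big)\frac{k+1}{2}\,\Omega .
\end{aligned}\tag{3.9}
$$

Insert (3.8) and (3.9) into (3.5). The inequality $2g-g^2=1-(1-g)^2\ge1-\beta^2$ then gives (3.4). ∎

The factor $1-\beta^2=4b/(1+b)^2$, familiar from the Kantorovich inequality, is the price of an unknown efficiency. It equals $0.96$ when the efficiency varies by a factor of $1.5$.

For a known efficiency, let $Z=\sqrt{N\Delta}$ be the ideal significance. The choice $k=\lceil Z/\sqrt\Omega\,\rceil$, when it is below $N/2$, gives

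$$E\lambda\ge Z^2-Z\sqrt\Omega-\Omega .$$

The loss is then about $\sqrt\Omega/2$ standard deviations. In practice $k$ is set from the target significance and the expected size of the asymmetry.

Theorem 2 concerns the mean sensitivity. The next result concerns the probability of discovery.

**Theorem 3.** Fix a level $\alpha$ and a power $1-\delta$.

(i) Reject CP symmetry when $Q$ exceeds the level-$\alpha$ threshold given by (2.4). This test has power at least $1-\delta$ whenever $N>2k$, $\Omega\le\Omega_0$ and $N\Delta\ge K$. The constant $K$ depends only on $\alpha,\delta,r,k,b$ and $\Omega_0$.

(ii) Any test with this level and power, even one that knows $f$, $d$ and $\eta$, requires $N\Delta\ge(1-\delta)\log_2(1/\alpha)-1$.

*Proof.* (i) Let $\tau_i=N(L_i+R_i)/2k$. In (3.6), write $a(u+t)=a(u)+[a(u+t)-a(u)]$. Estimating the second part as in (3.9) gives

$$\langle a,\omega\rangle\ge(1-\beta)\sum_ia_i^2\tau_i-Y,\qquad Y\ge0,\qquad EY\le(k+1)\Omega .$$

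The sum $L+R$ is distributed as the $2k$-th smallest of $N-1$ uniform variables. Markov's inequality for the number of these variables below $2ks/N$ gives $P(\tau<s)\le s$. Recall also that $\tau$ is independent of $u$.

Put $\gamma=\delta/5$. By the Markov and Chebyshev inequalities, each of the following fails with probability at most $\gamma$:

- $\sum_ia_i^2\,\mathbf 1[\tau_i<\gamma/4]\le N\Delta/4$;
- $\sum_ia_i^2\ge3N\Delta/4$, provided $N\Delta\ge16/\gamma$, since the variance of this sum is at most $N\Delta$;
- $Y\le(k+1)\Omega/\gamma$;
- $\|\omega\|^2\le6N\Delta/\gamma$, by (3.8);
- $\langle q-a,\omega\rangle\ge-\|\omega\|/\sqrt\gamma$.

The first two imply $\sum_ia_i^2\tau_i\ge\gamma N\Delta/8$. When all five hold and $N\Delta$ is large enough to make the numerator below positive,

$$\sqrt Q\ge\frac{\langle q,\omega\rangle}{\|\omega\|}\ge\frac{(1-\beta)\gamma N\Delta/8-(k+1)\Omega_0/\gamma}{\sqrt{6N\Delta/\gamma}}-\frac1{\sqrt\gamma}.$$

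The right side tends to infinity with $N\Delta$, which proves (i).

(ii) Compare (2.1) with the CP-symmetric distribution that has the same $\eta f$. At position $x$, the relative entropy of one tag is

$$\sum_{l\ge1}\frac{a^{2l}}{2l(2l-1)}\le a^2\ln2 .$$

The relative entropy of the sample is therefore at most $N\Delta\ln2$. It cannot be smaller than that of the test's binary decision, which is at least $(1-\delta)\ln(1/\alpha)-\ln2$. ∎

By (3.3), the yield needed is therefore of order $1/\Delta$ for all amplitudes of bounded spin. For large samples the constants are optimal too, and the individual waves separate.

**Corollary 4.** Let $\eta=1$, let $V$ consist of polynomials, and let $f$ be a strictly positive polynomial. Put $G_{jl}=\int\phi_j\phi_l/f\,d\mu$. Let $N\to\infty$ with $k\to\infty$ and $k/N\to0$.

(i) For fixed $d$, $\mathcal A_j\to d_j/\sqrt{(G^{-1})_{jj}}$ in probability.

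(ii) For $d=h/\sqrt N$ with $h\in V$, $Q$ converges in law to a noncentral $\chi^2_r$ with noncentrality $\int h^2/f\,d\mu$.

*Proof.* The estimates (3.8) and (3.9) did not use $|a|\le1$. They therefore apply with any $v\in V$ in place of $d$, and give

$$E\sum_i\big[c\,\omega_i(v)-(v/f)(x_i)\big]^2=O(N/k+k)=o(N).$$

Together with the law of large numbers, this shows that in probability

$$C/N\to G,\qquad \max_i|\omega_i(\phi_j)|/\sqrt N\to0 .$$

For fixed $d$ it also gives $T_j/N\to\sum_lG_{jl}d_l$, which proves (i).

In case (ii), the conditional mean of $T_j/\sqrt N$ tends to $\int\phi_jh/f\,d\mu$, and the conditional covariance tends to $G$. Lindeberg's theorem, applied to the independent tags, completes the proof. ∎

By (i), $\mathcal A_j$ measures the $j$-th wave alone, so the selection rules of Ref. [2] carry over. Its squared significance is $Nd_j^2/(G^{-1})_{jj}$. Any weight $\psi$ that isolates this wave satisfies $\int\psi\phi_l\,d\mu=\delta_{jl}$. The Cauchy–Schwarz inequality against $\sum_l(G^{-1})_{jl}\phi_l$ then gives $\int\psi^2f\,d\mu\ge(G^{-1})_{jj}$. The original weight $(2j+1)P_j$ is of this kind, so in large samples $\mathcal A_j$ is at least as sensitive for every $j$.

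The matrix $G$ is also the Fisher information for the $d_j$ at $d=0$. In a regular model, no test of a given level has a larger limiting minimum power on the ellipsoid $\int h^2/f\,d\mu=\text{const}$ than the $\chi^2_r$ power in (ii) [13]. The test based on $Q$, with the asymptotic $\chi^2_r$ threshold, is thus asymptotically maximin.

## 4 Limits on weights chosen in advance

In this section $\eta=1$, there is no background, and $f\pm d$ are non-negative polynomials of degree at most $n=2J\ge2$.

Let $W$ be an $m$-dimensional space of bounded weight functions. Their best combination has squared significance $N\Delta_W$, where

$$\Delta_W=\sup_{\psi\in W}\frac{\big(\int\psi\,d\;d\mu\big)^2}{\int\psi^2f\,d\mu}\le\Delta. \tag{4.1}$$

This covers the PWCPAs with their full covariance, sign-weighted asymmetries, and any fixed binning in $x$. A $\chi^2_m$ variable has standard deviation $\sqrt{2m}$, so we use the usual measure $\sqrt m/\Delta_W$ of the required yield.

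Fix any $a_0\in(0,1]$. Constants below may depend on $n$ and $a_0$.

**Theorem 5.**

(i) For every $W$ there are distributions with $|a|\le a_0$ and $\Delta\to0$ for which $\Delta_W\le C_W\,\Delta^{2n/(n+1)}$. Conversely, $W=\operatorname{span}(P_0,\dots,P_n)$ always has $\Delta_W\ge c_n\Delta^{2n/(n+1)}$.

(ii) For every $0<\varepsilon\le\frac12$ and every $W$, there is a distribution of degree two with $|a|\le a_0$, $\Delta\asymp\varepsilon^3$ and $\Delta_W\le22\,m\varepsilon\Delta$. Hence $\Delta_W/\sqrt m\le C\Delta^{7/6}$, however $m$ and $W$ are tuned to $\varepsilon$.

(iii) For $m$ bins of equal width in $\theta$, with $m$ a multiple of $n+1$, one always has $\Delta_W\ge c_n(\Delta-C_nm^{-3})$. The exponent $7/6$ is therefore attained with $m\asymp\Delta^{-1/3}$.

*Proof.* (i) Take $f\pm d\propto(1+x)^n+(1\pm a_0)\varepsilon^n$. As $\varepsilon\to0$,

$$\Delta\asymp\varepsilon^{2n}\int_0^2\frac{dz}{z^n+\varepsilon^n}\asymp\varepsilon^{n+1}.$$

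The quantity $\int\psi^2(1+x)^nd\mu$ is a squared norm on $W$. Since $W$ is finite-dimensional, it bounds $(\int\psi\,d\mu)^2$ up to a constant. Hence $\Delta_W\le C_W\varepsilon^{2n}$.

For the converse, let $D=\max|d|$. The Remez inequality [14] states that $\max|p|\le(4/\mu(E))^n\sup_E|p|$ for a polynomial $p$ of degree at most $n$ and a measurable set $E\subset[-1,1]$. Since $\max f\ge1$, it gives $\mu\{f\le t\}\le4t^{1/n}$. Using $|d|\le f$,

$$\Delta\le\int\min(D,D^2/f)\,d\mu\le\int_0^D4\,(D^2/s)^{1/n}ds=\frac{4n}{n-1}\,D^{(n+1)/n}.$$

On the other hand, $\psi=d$ gives $\Delta_W\ge\int d^2d\mu/\max f\ge c_nD^2$. The last step uses $\int f\,d\mu=1$ and the equivalence of norms on polynomials of degree at most $n$.

(ii) For $|y|\le\frac12$, take $f\pm d\propto(x-y)^2+(1\pm a_0)\varepsilon^2$. Then $\Delta\asymp\varepsilon^3$ uniformly in $y$, and $\Delta_W/\Delta=M_y/I_y$, where

$$I_y=\int_{-1}^1\frac{dx}{(x-y)^2+\varepsilon^2}\ge\frac{\pi}{2\varepsilon},\qquad M_y=\sup_{\psi\in W}\frac{(\int\psi\,dx)^2}{\int\psi^2[(x-y)^2+\varepsilon^2]\,dx}.$$

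Divide $[-\frac12,\frac12]$ into $m+1$ intervals $S_l$ with centres $y_l$ and half-length $\rho=1/[2(m+1)]$. Suppose that $M_{y_l}>8/\rho$ for every $l$. Then there are $\psi_l\in W$ with

$$\int\psi_l\,dx=1,\qquad \int\psi_l^2\,(x-y_l)^2dx<\rho/8 .$$

By the Cauchy–Schwarz inequality,

$$\int_{[-1,1]\setminus S_l}|\psi_l|\,dx<\sqrt{\frac\rho8\cdot\frac2\rho}=\frac12 .$$

The matrix $\int_{S_{l'}}\psi_l\,dx$ is therefore strictly diagonally dominant. The $m+1$ functions $\psi_l$ are then linearly independent, which is impossible.

So some $y_l$ has $M_{y_l}\le16(m+1)$, and there $\Delta_W/\Delta\le32(m+1)\varepsilon/\pi\le22m\varepsilon$. Finally,

$$\frac{\Delta_W}{\sqrt m}\le\Delta\,\frac{\min(1,22m\varepsilon)}{\sqrt m}\le\Delta\sqrt{22\varepsilon}.$$

(iii) By the Fejér–Riesz theorem [15], $f(\cos\theta)=|p(e^{i\theta})|^2$ for a polynomial $p$ of degree at most $n$. The normalization of $f$ bounds the coefficients of $p$.

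Collect the bins into groups of $n+1$ consecutive bins. Each group is an arc of length $\ell=(n+1)\pi/m$. Call a group bad if a zero of $p$ lies within distance $4n\ell$ of its arc. The number of bad groups is bounded in terms of $n$, and $|p|\le C_n\ell$ on each of them. Since $d^2/f\le f$, together they contribute at most $C_nm^{-3}$ to $\Delta$.

On any other group $S$,

$$|\partial_\theta\ln f|\le\frac{2n}{4n\ell},$$

so $f$ varies by less than a factor of two. A polynomial of degree at most $n$ whose integral vanishes on each of $n+1$ disjoint intervals has $n+1$ zeros, and so is zero. The lengths in $x$ of adjacent bins have ratio between $\frac13$ and $3$, so the rescaled partitions of $S$ lie in a compact family. Equivalence of norms therefore gives

$$\sum_{B\subset S}\frac{(\int_Bd\;d\mu)^2}{\int_Bf\,d\mu}\ge\frac{c_n'}{\max_Sf}\int_Sd^2d\mu\ge\frac{c_n'}{2}\int_S\frac{d^2}{f}\,d\mu .$$

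The left side, summed over all groups, is $\Delta_W$. This proves (iii). ∎

The distributions used in (i) and (ii) are allowed by the spin structure. For spinless external particles, the amplitude is an arbitrary complex polynomial of degree at most $J$. Each example is then the squared modulus of a real polynomial plus an imaginary constant.

For $\Lambda_b^0\to p\pi M$ with a spinless $M$ and resonances of both parities, the two proton helicities give

$$(1+x)|p_1(x)|^2+(1-x)|p_2(x)|^2,$$

with independent polynomials of degree at most $J-\frac12$. By the Markov–Lukács theorem [15], these exhaust the non-negative polynomials of degree at most $2J$ on $[-1,1]$.

Table 1 collects the results. In the worst case, well-chosen regional asymmetries outperform the original PWCPAs, and the spacing weights outperform both.

**Table 1.** Order of the worst-case yield needed to detect CPV as $\Delta\to0$, for $J\ge1$.

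| Observables | Required yield |
|---|---|
| PWCPAs $P_0,\dots,P_{2J}$ | $\Delta^{-4J/(2J+1)}$ |
| Best pre-assigned weights or bins, in any number | $\Delta^{-7/6}$ |
| Spacing-weighted PWCPAs | $\Delta^{-1}$ |
| Lower bound for every test | $\Delta^{-1}$ |

## 5 Applications to baryon decays

Consider $\Lambda_b^0\to p\pi^-\pi^+\pi^-$ with the $p\pi^-$ mass near the $\Delta^0(1232)$, the example of Ref. [2]. Let $t=(s_{p\pi}-m_\Delta^2)/(m_\Delta\Gamma_\Delta)$. The mass window used there is approximately $|t|\le2$.

To obtain closed formulas we use an idealized benchmark. The $\Delta^0$ dominates and has helicity $\pm\frac12$. The $N(1440)$ amplitude is small and constant. CPV occurs only in their interference, which the selection rules place in $P_2$. Neglecting the variation of phase space, and taking $\eta=1$,

$$f\propto\frac{1+P_2(x)}{1+t^2},\qquad d\propto\frac{(c_1+c_2t)\,P_2(x)}{1+t^2}, \tag{5.1}$$

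with a common normalization. The strong phase rotates the small vector $(c_1,c_2)$. The ideal sensitivity is

$$\Delta=I\,\big(c_1^2+c_2^2\langle t^2\rangle\big),\qquad I=\frac{2\pi}{3\sqrt3}-1=0.2092,\qquad\langle t^2\rangle=\frac2{\arctan2}-1=0.8064 .$$

For fixed angular weights, (4.1) replaces $I$ by $7/45$ for $P_2$, by $7/38$ for $P_0$ and $P_2$ together, and by $4/27$ for $\operatorname{sgn}P_2$. Integration over the mass removes the $c_2$ term. A factor $\operatorname{sgn}t$ restores it, with $\langle t^2\rangle$ replaced by

$$\langle|t|\rangle^2=\Big(\frac{\ln5}{2\arctan2}\Big)^2=0.5283 .$$

To include the mass in (2.2), divide the window into slices and place their $x$ ranges end to end. Theorem 2 applies unchanged, because its proof uses only a one-dimensional ordering. The quantities $\Delta$ and $\Omega$ then refer to the sliced distribution.

We take for $V$ the two terms of $d$ in (5.1), integrated over each slice, so $r=2$. Slicing replaces $t$ by its mean in each slice. For four equal slices, $\langle t^2\rangle$ becomes

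$$\frac1{\arctan2}\left[\frac{(\frac12\ln2)^2}{\pi/4}+\frac{(\frac12\ln\frac52)^2}{\arctan2-\pi/4}\right]=0.7274 .$$

Table 2 lists the resulting efficiencies. All entries come from these formulas, and no simulation is involved.

**Table 2.** Fraction of the ideal squared significance retained in large samples for the benchmark (5.1).

| Weights | $c_2=0$ | $c_1=0$ |
|---|---|---|
| $P_2$ [2] | 0.74 | 0 |
| $P_0$ and $P_2$, with covariance | 0.88 | 0 |
| $P_2$ and $P_2\operatorname{sgn}t$ [4] | 0.74 | 0.49 |
| $\operatorname{sgn}P_2$ and $\operatorname{sgn}P_2\operatorname{sgn}t$ [5] | 0.71 | 0.46 |
| Spacing weights, four slices | 1 | 0.90 |
| Spacing weights, fine slices | 1 | 1 |

With the same number of observables, fine slicing reaches the significance of Refs. [4, 5] with between 46% and 74% of the events, depending on the observable and the strong phase.

A gain is already guaranteed at realistic statistics. Take $c_2=0$, a single slice and $V=\operatorname{span}(P_2)$. Then $a=c_1P_2/(1+P_2)$ has $\operatorname{osc}(a)=\frac32|c_1|$ and $\operatorname{TV}(a)=4|c_1|$, so $\Omega=6c_1^2$. For the $N=4148$ events considered in Ref. [2] and $k=12$, Theorem 2 gives

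$$\frac{E\lambda}{N\Delta}\ge\frac{24}{25}\Big(1-\frac{39}{4148\,I}\Big)>0.91 .$$

The original PWCPA retains $0.74$.

## 6 Conclusion

Integrating each Legendre weight between neighbouring events gives partial wave CP asymmetries whose sensitivity obeys the explicit bound (3.4). The bound holds for every amplitude, every CP-symmetric background and every sample size, and an unknown efficiency has an explicit cost. The required yield has the optimal order $1/\Delta$. The original PWCPAs do not reach this order in the worst case, and neither does any set of weights or bins chosen in advance.

The guarantees have definite limits. They assume that the CP-odd part lies in the chosen space $V$ and that the efficiency is charge symmetric. They concern the information in one ordered variable, or in a sliced phase space. Theorem 5 does not cover learnt bases or classifiers [9], although the lower bound of Theorem 3(ii) applies to them.

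The method needs only a sort and a small matrix inversion. It can be applied to existing samples of $\Lambda_b^0\to p\pi^-\pi^+\pi^-$, $\Lambda_b^0\to pK^-\pi^+\pi^-$ and $\Lambda_b^0\to pK_S^0\pi^-$.
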